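# PhaseLift needs exactly seven coded diffraction patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many coded diffraction patterns PhaseLift requires for stable recovery. The masks have independent uniform phases, and the signal is any fixed vector in $\mathbb C^n$ whose peak-to-average power ratio is at most polylogarithmic in $n$. With seven masks, PhaseLift recovers the signal exactly with probability tending to one, and it is stable under noise. With six masks, noise of vanishing relative size can move its solution by a constant relative distance. The best published guarantee for PhaseLift uses order $\log n$ masks. The main tool is a bound, with an explicit constant, on the smallest eigenvalue of a reweighted sum of masked Fourier projections whose weights depend on the masks.

## 1 Introduction

In coded diffraction imaging, an unknown vector $x\in\mathbb C^n$ is multiplied by $L$ known diagonal masks $D_1,\dots,D_L$, and one records

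$$y_{lk}=|(FD_lx)_k|^2+\nu_{lk},\qquad l\in[L],\ k\in\mathbb Z_n. \tag{1.1}$$

Here $F$ is the discrete Fourier transform and $\nu$ is noise. The benchmark reconstruction method is the semidefinite relaxation PhaseLift [6, 4]. Each mask costs one exposure, so a basic question is how many masks it needs. The guarantees have improved from $O(\log^4n)$ [5] to $O(\log^2n)$ [12] and recently to $O(\log n)$ [13]. Experiments suggest that a handful is enough [5].

These guarantees concern masks of varying modulus. Under pure phase masks, all standard basis vectors produce the same data. For unstructured subgaussian measurements, Krahmer and Liu [14] and Krahmer and Stöger [15] showed that such ambiguities disappear when the peak-to-average power ratio of the signal is restricted. The latter paper points to coded diffraction patterns as the structured case to be understood next.

We treat that case and find the exact number of masks: seven suffice for stable recovery, and six do not.

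The main obstacle is that the model has only $O(n)$ random variables. Small-ball and covering arguments are not available, and matrix Bernstein inequalities lose a logarithm. Moreover, a nearly optimal dual certificate has to depend on all masks at once. We build such a certificate by message passing. To prove that it is positive, we use that low eigenvectors can be represented by vectors that vary slowly with the masks. After an orthogonal decomposition, the Fourier transforms of these vectors behave like Gaussian vectors. The same message passing construction yields spurious approximate solutions for six masks.

## 2 Background

### 2.1 Notation

We write $\langle u,v\rangle=u^*v$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{S_p}$ the Schatten norm. Constants $c,C$ may change between occurrences. The letter $\Xi$ denotes any quantity of the form $\exp((\log\log n)^C)$, so $\Xi=n^{o(1)}$. "With high probability" means with probability tending to one as $n\to\infty$, uniformly over the admissible signals.

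### 2.2 Masks and signals

Let $F_{kj}=n^{-1/2}e^{-2\pi ikj/n}$ and $D_l=\operatorname{diag}(d_{lj})_{j\in\mathbb Z_n}$. Here $d_{lj}=e^{i\theta_{lj}}$, and the angles are independent and uniform. Put $U_l=FD_l$ and $s_l=U_lx$. The signal is deterministic and satisfies

$$\|x\|^2=n,\qquad \|x\|_\infty\le(\log n)^{C_0}, \tag{2.1}$$

where $C_0$ is an arbitrary fixed constant. The first condition is a normalization. It gives $\|xx^*\|_{S_1}=n$, and each noiseless pattern has total intensity $n$.

### 2.3 PhaseLift

For Hermitian $X$ let $\mathcal A(X)_{lk}=(U_lXU_l^*)_{kk}$. As in [4, 15], we study the program

$$\text{minimize }\ \|\mathcal A(X)-y\|_{\ell_1}\quad\text{subject to }\ X\succeq0. \tag{2.2}$$

Since $\sum_k\mathcal A(X)_{lk}=\operatorname{Tr}X$, the data determine the trace. Without noise, (2.2) therefore has the same solutions as trace minimization.

### 2.4 Previous work

The results in [5, 12, 13] hold for any fixed signal. For masks with erasures, order $\log n$ is then necessary [12]. Stability in that model is studied in [3]. Uniqueness from very few random masks, without a convex recovery guarantee, is studied in [10]. The sharp threshold of PhaseLift for measurement vectors with independent entries is considered in [1], by a method that needs independent rows.

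Our proof borrows several ideas. The use of an inexact dual certificate comes from [6, 4]. The iteration in Section 4 is a form of orthogonal approximate message passing [17], and expansions of such iterations in polynomials appear in [2]. Universality results for related structured models are proved in [8, 9]. The decomposition in Section 6 imitates the first-letter decomposition of a free product, as used in Lehner's norm formula [16]. A spectral bound after message passing was obtained for Gaussian matrices in [7].

## 3 Main results

### 3.1 Seven masks

**Theorem 1.** *Fix $L\ge7$ and let $x$ satisfy (2.1).*

1. *With high probability, for every noise vector $\nu$, every solution $\hat X$ of (2.2) satisfies*
$$\|\hat X-xx^*\|_{S_1}\le\Xi\,\|\nu\|_{\ell_1}.$$
*In particular, $xx^*$ is the unique solution when $\nu=0$.*

2. *For every $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that with high probability $\|\nu\|_{\ell_1}\le\delta n$ implies $\|\hat X-xx^*\|_{S_1}\le\varepsilon n$.*

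### 3.2 Six masks

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $L\le6$, let $\delta>0$, and let $x$ satisfy (2.1). With high probability there is $X\succeq0$ such that*

$$\|\mathcal A(X-xx^*)\|_{\ell_1}\le\delta n,\qquad \|X-xx^*\|_{S_1}\ge cn.$$

For the noise $\nu=\mathcal A(X-xx^*)$, this $X$ solves (2.2). Hence the second statement of Theorem 1 holds if and only if $L\ge7$.

**Remark 1.** Theorem 2 proves instability. We do not prove that the noiseless program has a second exact solution for $L=6$. Both theorems concern a fixed signal, and (2.1) is a stronger flatness assumption than the one used in [15] for unstructured measurements.

**Remark 2.** The proofs apply verbatim to the two-dimensional Fourier transform. Besides the character identities, they use only that the map $j\mapsto2j$ has fibers of bounded size.

## 4 Proof of main results

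### 4.1 Three lemmas

A function $f$ of several complex variables has *charge* $q$ if $f(e^{i\alpha}\,\cdot)=e^{iq\alpha}f$. We call it *invariant* if $q=0$ and *equivariant* if $q=1$. Polynomials may involve the variables and their conjugates.

For a function $f(s,z)$ on $\mathbb C^2$, expectations refer to independent standard complex Gaussians. Write

$$r=|s|,\qquad z=\frac sr\cdot\frac{\gamma+i\gamma'}{\sqrt2}.$$

Then $r,\gamma,\gamma'$ are independent, and $\gamma,\gamma'$ are standard real Gaussians. The moments $m_a=\mathbb Er^a=\Gamma(1+a/2)$ that we need are

$$m_{1/3}=0.927719\ldots,\qquad m_{2/3}=0.892979\ldots,\qquad m_{4/3}=0.902745\ldots$$

We use the identity $\mathbb E\,\partial_zf=\mathbb E f\bar z$, and we put

$$\mathcal E(f)=\mathbb E\big(|\partial_zf|^2+|\partial_{\bar z}f|^2\big)=\mathbb E\big(|\partial_\gamma f|^2+|\partial_{\gamma'}f|^2\big).$$

A *scheme* is a sequence of equivariant polynomials $\eta_t(z^0,\dots,z^{t-1})$, $1\le t\le T$. Its *Gaussian model* consists of centered, jointly circular Gaussians $Z^0,\dots,Z^T$ with

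$$\mathbb E|Z^0|^2=1,\qquad \mathbb E\bar Z^0Z^t=0,\qquad \mathbb E\bar Z^tZ^{t'}=\mathbb E\,\overline{\eta_t(Z)}\,\eta_{t'}(Z)\qquad(t,t'\ge1).$$

We require $\mathbb E\,(\partial\eta_t/\partial z^a)(Z)=0$ for all $a<t$.

A scheme may depend on $n$, subject to the following size conditions. The degrees of the $\eta_t$ and the variances of the $Z^t$ are bounded by a constant. The absolute coefficients of each $\eta_t$ sum to at most $\Xi$. The variables have integer weights $\omega_0=1,\omega_1,\dots,\omega_T\ge1$ such that every monomial of $\eta_t$ has total weight at most $\omega_t-2$. Finally, $T$ and all $\omega_t$ are at most $(\log\log n)^C$. A scheme that does not depend on $n$ always meets these conditions.

A scheme defines vectors $z_l^t\in\mathbb C^n$ by

$$z_l^0=s_l,\qquad z_l^t=\frac1{\sqrt{L-1}}\,U_l\sum_{l'\ne l}U_{l'}^*\,\eta_t(z_{l'}), \tag{4.1}$$

where $\eta_t$ acts entrywise. With $f^t=(L-1)^{-1/2}\sum_lU_l^*\eta_t(z_l)$, we have the exact identities

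$$U_lf^t=z_l^t+\frac{\eta_t(z_l)}{\sqrt{L-1}}, \tag{4.2}$$

$$\sum_lU_l^*\big(\sqrt{L-1}\,\eta_t(z_l)-z_l^t\big)=0. \tag{4.3}$$

The first will produce spurious solutions, and the second will produce a dual certificate.

**Lemma 1.** *Let $\Phi$ be a polynomial of bounded degree whose absolute coefficients sum to at most $\Xi$. With high probability, $\max_{t,l,k}|z^t_{lk}|\le\Xi$ and, for every $l$,*

$$\Big|\frac1n\sum_k\Phi(z_{lk})-\mathbb E\Phi(Z)\Big|\le\Xi n^{-1/4}.$$

The next lemma builds a scheme that approximates a prescribed fixed point.

**Lemma 2.** *Let $\eta(s,z)$ be an equivariant polynomial with*

$$\mathbb E|\eta|^2=1,\qquad \mathbb E\eta\bar s=\mathbb E\eta\bar z=0,\qquad \mathcal E(\eta)<1. \tag{4.4}$$

*For $K\le\lceil(\log\log n)^2\rceil$ there is a scheme with $K$ steps for which $Z_\Sigma=\sum_{t=1}^KZ^t$ and $\eta_\Sigma=\sum_{t=1}^K\eta_t$ satisfy*

$$0\le1-\mathbb E|Z_\Sigma|^2\le Ce^{-cK},\qquad \mathbb E|\eta(Z^0,Z_\Sigma)-\eta_\Sigma(Z)|^2\le Ce^{-cK}.$$

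Both lemmas are proved in Section 5. For the scheme of Lemma 2, write $z_l^\Sigma=\sum_{t=1}^Kz_l^t$. The following lemma is the key step and is proved in Section 6.

**Lemma 3.** *Take the scheme of Lemma 2 with $K=\lceil(\log\log n)^2\rceil$. Let $q_{s,z}$ be real quadratic forms on $\mathbb C$ with eigenvalues in a fixed compact subset of $(0,\infty)$. Assume that their coefficients are smooth, with derivatives of polynomial growth, and that $q_{s,z}(w)$ is invariant as a function of $(s,z,w)$.*

*Write the form with the inverse matrix as $\Phi|\zeta|^2+\operatorname{Re}(\Psi\bar\zeta^2)$. Suppose that $\Psi=0$, or that $q$ does not depend on $z$. Put*

$$M=\max\{\mathbb E\Phi,\ \mathbb E\Phi|z|^2\}.$$

*Then for every $\varepsilon>0$, with high probability,*

$$\sum_{l,k}q_{s_{lk},z^\Sigma_{lk}}\big((U_lv)_k\big)\ge\Big(\frac{L-1}M-\varepsilon\Big)\|v\|^2\qquad\text{for all }v\perp x.$$

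### 4.2 Proof of Theorem 1

Every solution satisfies $\|\mathcal A(\hat X-xx^*)\|_{\ell_1}\le2\|\nu\|_{\ell_1}$. It therefore suffices to bound $X-xx^*$ in terms of $\mathcal A(X-xx^*)$ for all $X\succeq0$. We may discard masks and assume $L=7$.

**Step 1: a weight function.** For a positive invariant function $p(s,z)$, define

$$\kappa=\mathbb Ep|s|^2,\quad \mu=(p-\kappa)s,\quad b=-\mathbb E\mu\bar z,\quad M=\max\{\mathbb Ep^{-1},\mathbb Ep^{-1}|z|^2\}.$$

For $p=r^{-2/3}e^{-\gamma/5}$ we obtain $b=m_{1/3}e^{0.02}/(5\sqrt2)$ and

$$\begin{aligned}
7b^2&=0.1254\ldots,\\
\mathbb E|\mu|^2&=m_{2/3}e^{0.08}-m_{4/3}^2e^{0.04}=0.1191\ldots,\\
\mathcal E(\mu)&=m_{2/3}e^{0.08}/25=0.0386\ldots,\\
\kappa M&=1.02\,m_{4/3}m_{2/3}e^{0.04}=0.8558\ldots
\end{aligned}$$

Since $6/7=0.8571\ldots$, this gives

$$b>0,\qquad \mathbb E|\mu|^2<7b^2,\qquad \mathcal E(\mu)<7b^2,\qquad \kappa M<6/7. \tag{4.5}$$

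We now replace $p$ by a polynomial. First replace $r$ by $(r^2+\epsilon)^{1/2}$, also in the denominator of $\gamma=\sqrt2\operatorname{Re}(\bar sz)/r$. Then replace $p$ by $\epsilon'+p/(1+\epsilon'p)$. For small $\epsilon,\epsilon'$, dominated convergence preserves (4.5).

Next approximate $(p-\epsilon'/2)^{1/2}$ in the Gaussian Sobolev space $W^{1,8}$ by a real polynomial $Q$. By averaging, $Q$ can be taken invariant and symmetric under conjugation, so that $b$ stays real. Then $Q^2+\epsilon'/2$ satisfies (4.5).

Finally add $\tau|s|^{2N}$, with $\tau>0$ chosen so that $\mathbb E|\mu|^2=7b^2$. This leaves $b$ and $\mathcal E(\mu)$ unchanged and decreases $M$. The triangle inequality bounds $\tau^2\big((2N+1)!-(N+1)!^2\big)$ by $28b^2$. Hence the increase $\tau(N+1)!$ of $\kappa$ tends to zero as $N\to\infty$.

We have thus found an invariant polynomial $p\ge c>0$ with $\kappa M<6/7$ for which $\eta=(\mu+bz)/(\sqrt6\,b)$ satisfies (4.4). For the last condition, note that $\mathcal E(\mu+bz)=\mathcal E(\mu)-b^2$.

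**Step 2: the certificate.** Apply Lemma 2 to this $\eta$ with $K=\lceil(\log\log n)^2\rceil$, and put

$$Y=\sum_lU_l^*\operatorname{diag}\big(p(s_l,z_l^\Sigma)-\kappa\big)U_l.$$

Define $Y_R$ in the same way with $p_R=p/(1+p/R)$ in place of $p$. Since $1/p_R=1/p+1/R$, Lemma 3 gives the lower bound $6/(M+1/R)-7\kappa-\varepsilon$ for $Y_R$ on $x^\perp$. So there is $c_1>0$ such that, for every large fixed $R$, with high probability

$$v^*Yv\ge v^*Y_Rv\ge c_1\|v\|^2\qquad(v\perp x). \tag{4.6}$$

By (4.3),

$$Yx=\sum_lU_l^*\mu(s_l,z_l^\Sigma)=\sqrt6\,b\sum_lU_l^*\big(\eta(s_l,z_l^\Sigma)-\eta_\Sigma(z_l)\big).$$

Put $\hat x=x/\sqrt n$. Lemmas 1 and 2, together with $0\le p-p_R\le p^2/R$, give

$$\|Y\hat x\|\le(\log n)^{-3},\qquad \|Y_R\hat x\|\le C/R \tag{4.7}$$

with high probability. The diagonal weights in $Y$ are bounded by $\Xi$, and those in $Y_R$ by $R+\kappa$.

**Step 3: the tangent space.** For $h\perp x$ put $t_{lk}=\operatorname{Re}(\bar s_{lk}(U_lh)_k)$. Apply Lemma 3 to

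$$q_s(w)=\frac{(\operatorname{Re}\bar sw)^2}{|s|^2+\epsilon}+0.7|w|^2.$$

As $\epsilon\to0$, the constant $M$ tends to $(1/0.7+1/1.7)/2$, so $6/M\to5.95$. Subtracting $7\cdot0.7\,\|h\|^2$, we obtain for a fixed small $\epsilon$ that

$$\sum_{l,k}\frac{t_{lk}^2}{|s_{lk}|^2+\epsilon}\ge1.04\,\|h\|^2\qquad(h\perp x). \tag{4.8}$$

We now use an estimate of Rudelson and Vershynin [18], in the form of [11, Lemma 12.36]. For independent signs $\varepsilon_j$ and $2\le u\le n$, it gives

$$\mathbb E\max_{|I|\le u}\big\|(F\operatorname{diag}(\varepsilon_j)F^*)_{I\times I}\big\|\le C\sqrt{u/n}\,\log^2n.$$

By the contraction principle, the same bound holds for $U_lU_{l'}^*=FD_lD_{l'}^*F^*$ when $l\ne l'$. Take $u=\lfloor n/\log^5n\rfloor$. With high probability, any $u$ rows of the matrices $U_1,\dots,U_7$ then form a matrix of norm $1+o(1)$.

Consequently, the $u$ entries with the largest $|t_{lk}|$ contribute at most $(1+o(1))\|h\|^2$ to (4.8). The remaining entries contribute at most $\|t\|_{\ell_1}^2/(\epsilon u)$. Therefore

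$$\|h\|\le C(\log n)^{5/2}\,n^{-1/2}\|t\|_{\ell_1}\qquad(h\perp x). \tag{4.9}$$

**Step 4: conclusion.** Let $X\succeq0$ and $\Delta=\|\mathcal A(X-xx^*)\|_{\ell_1}$. Write

$$X-xx^*=a\hat x\hat x^*+\hat xh^*+h\hat x^*+W,\qquad h\perp x,\quad Wx=0,\quad W\succeq0.$$

The trace identity gives $|a|\le\Delta+\operatorname{Tr}W$. Also, $\mathcal A(\hat xh^*+h\hat x^*)=2t/\sqrt n$ and $\|\mathcal A(W)\|_{\ell_1}=7\operatorname{Tr}W$. So (4.9) yields

$$\|h\|\le C(\log n)^{5/2}(\Delta+\operatorname{Tr}W).$$

Pairing $X-xx^*$ with $Y$ and using (4.6) and (4.7), we get

$$c_1\operatorname{Tr}W\le\Xi\Delta+(\log n)^{-3}(|a|+2\|h\|).$$

Together these inequalities give $|a|+\|h\|+\operatorname{Tr}W\le\Xi\Delta$. This proves the first statement.

For the second, assume $\Delta\le n$, so that $\operatorname{Tr}X\le2n$. Pairing with $Y_R$ gives $\operatorname{Tr}W\le C(R\Delta+n/R)$. Positivity of $X$ gives $\|h\|^2\le2n\operatorname{Tr}W$. Choosing first $R$ large and then $\delta$ small completes the proof. ∎

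### 4.3 Proof of Theorem 2

It suffices to treat $L=6$.

**Step 1: a direction.** Let $B=0.0595$ and $w_1=r^{1/3}(1+\sqrt B\gamma)^2$. Put $G=\mathbb Ew_1\gamma$ and $A=\mathbb Ew_1^2-(\mathbb Erw_1)^2$. Direct calculation gives

$$\begin{aligned}
A&=m_{2/3}(1+6B+3B^2)-m_{4/3}^2(1+B)^2=0.3064\ldots,\\
\tfrac32G^2&=6Bm_{1/3}^2=0.3072\ldots,\\
\mathbb E(\partial_\gamma w_1)^2&=4B(1+B)m_{2/3}=0.2251\ldots,
\end{aligned}$$

and

$$\frac{(\mathbb E\sqrt{rw_1})^2}{\mathbb Erw_1}\ge\frac{m_{2/3}^2}{m_{4/3}(1+B)}=0.8337\ldots>\frac56. \tag{4.10}$$

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one near zero and compactly supported. For $k\in[0,10]$ define

$$w=\frac sr\,\mathbf 1_{\{1/R<r<R\}}\,\chi(|z|/R)\Big(w_1+\frac{r^{1/3}}R+ik\gamma'\Big),\qquad \rho=\mathbb Ew\bar s,\qquad \sigma=\mathbb Ew\bar z.$$

Both $\rho$ and $\sigma$ are real. As $R\to\infty$, uniformly in $k$,

$$\mathbb E|w-\rho s|^2\to A+k^2,\qquad \sigma\to\frac{G+k}{\sqrt2},\qquad \mathcal E(w)\to\mathbb E(\partial_\gamma w_1)^2+k^2.$$

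The expression $A+k^2-\frac35(G+k)^2$ is negative at $k=3G/2$ and positive at $k=10$. We can therefore fix a large $R$ and choose $k$ so that

$$\mathcal E(w)<\mathbb E|w-\rho s|^2=\tfrac65\sigma^2.$$

Thus $w=\rho s+\sigma(z+\eta/\sqrt5)$, where $\sigma>0$ and the equivariant function $\eta$ satisfies (4.4).

The function $w$ is bounded, and $\operatorname{Re}(\bar sw)\ge c|w|^2$. By (4.10), for $R$ large and then a fixed small $\tau>0$, the function $H=|s|^2-|s-\tau w|^2$ satisfies

$$H\ge0,\qquad (\mathbb E\sqrt H)^2>\tfrac56\,\mathbb EH.$$

By continuity and the Riemann–Lebesgue lemma, we can choose $\vartheta,\vartheta'$ so that $\sqrt H\,e^{i(\vartheta|z|^2+\vartheta')}$ has mean $a_0=(\frac56\mathbb EH)^{1/2}$. This function can be written as $a_0(1+a/\sqrt5)$ with $a$ invariant. Hence

$$H=a_0^2\,|1+a/\sqrt5|^2,\qquad \mathbb Ea=0,\qquad \mathbb E|a|^2=1. \tag{4.11}$$

The constants $\tau$ and $\sigma$ are now fixed, independently of $\delta$.

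**Step 2: realizing the direction.** Let $\epsilon>0$. Truncate and normalize the Hermite expansion of $\eta$ to obtain a polynomial that satisfies (4.4) and is $\epsilon$-close to $\eta$ in $L^2$. Apply Lemma 2 to it with a large constant $K$. Complete $Z_\Sigma$ to a standard Gaussian $Z_\infty$ by adding an independent variable.

By (4.2), the vector $h=\rho x+\sigma\sum_{t=1}^Kf^t$ satisfies

$$U_lh=\rho s_l+\sigma\big(z_l^\Sigma+\eta_\Sigma(z_l)/\sqrt5\big).$$

In the Gaussian model, the right side is within $C\epsilon$ of $w(Z^0,Z_\infty)$ in $L^2$.

We also choose an invariant polynomial $a'$ such that $a'(Z^0,Z_\Sigma)$ has mean zero and variance one, and is within $C\epsilon$ of $a(Z^0,Z_\infty)$ in $L^2$. To do so, approximate $a$ by a polynomial, increase $K$, and then center and normalize.

**Step 3: fitting the remaining intensity.** Extend the scheme by an equivariant polynomial in $z^0$ alone that has norm one and is orthogonal to $Z^0,\eta_1,\dots,\eta_K$. Call the resulting variable $g^0$. Continue with the polynomials $a'g^{t-1}$ for $1\le t\le J^2$, and call the resulting variables $g^t$.

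By induction, these polynomials meet the requirements of a scheme. In the Gaussian model, the $g^t$ are independent standard Gaussians, independent of $Z^0,\dots,Z^K$.

By (4.2), there are vectors $\tilde f^t$ with $U_l\tilde f^t=g_l^t+a'g_l^{t-1}/\sqrt5$. For $1\le i\le J$ put

$$v_i=a_0J^{-1/2}\sum_{(i-1)J<t\le iJ}\tilde f^t.$$

In the Gaussian model, $U_lv_i$ equals $a_0(1+a'/\sqrt5)\xi_i$ up to an $L^2$ error $CJ^{-1/2}$. Here the $\xi_i$ are independent standard Gaussians, independent of $a'$. Define

$$X=(x-\tau h)(x-\tau h)^*+\frac1J\sum_{i=1}^Jv_iv_i^*\succeq0.$$

Each entry of $\mathcal A(X-xx^*)$ is one fixed polynomial in the variables of the scheme. By (4.11) and the definition of $H$, its Gaussian $L^1$ norm is at most $C(\epsilon+J^{-1/2})$.

Lemma 1 gives convergence of all empirical moments. It therefore gives convergence of empirical averages of continuous functions of polynomial growth. For small $\epsilon$ and large $J$, we obtain $\|\mathcal A(X-xx^*)\|_{\ell_1}\le\delta n$ with high probability.

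Finally, the compression of $X$ to $x^\perp$ has trace at least $\tau^2\operatorname{dist}(h,\mathbb Cx)^2$. By Lemma 1,

$$\frac1n\operatorname{dist}(h,\mathbb Cx)^2=\frac1n\operatorname{dist}(U_1h,\mathbb Cs_1)^2\to\tfrac65\sigma^2\,\mathbb E|Z_\Sigma|^2>\sigma^2.$$

Thus the theorem holds with $c=\tau^2\sigma^2$. ∎

## 5 Proof of Lemma 1 and Lemma 2

### 5.1 Functions of the masks

We call the $L$ angles $(\theta_{lj})_l$ the *site* $j$, and write $\mathbb E_j$ for the average over them. The symbol $\partial_j$ denotes differentiation in $\theta_{pj}$, where $p$ is fixed within a formula and arbitrary. Sums over $p$ only affect constants. The Jacobian of a vector $f$ is $\partial f=(\partial_jf_i)_{i,j}$, and $\nabla$ is the full gradient.

The vectors in (4.1) are trigonometric polynomials in the angles, of degree at most $(\log\log n)^C$. We use three standard facts.

**(a)** If a trigonometric polynomial $f$ of degree $q$ takes values in a normed space, then $\|f\|_{L^p}\le(Cp)^q\|f\|_{L^2}$. This follows from hypercontractivity of the Poisson semigroup [19], since each homogeneous part of $f$ has $L^2$ norm at most $C^q\|f\|_{L^2}$.

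**(b)** For smooth scalar $f$ and $p\ge2$, the Poincaré inequality gives $\|f-\mathbb Ef\|_{L^p}\le Cp\|\nabla f\|_{L^p}$.

**(c)** For scalar polynomials of degree at most $q$, Parseval's identity gives

$$\|\nabla f\|_{L^2}\le q\|f\|_{L^2},\qquad \sum_j\|(I-\mathbb E_j)f\|_{L^2}^2\le q\|f\|_{L^2}^2.$$

If $\mathbb E_jf_j=0$ for all $j$, it also gives $\|\sum_jf_j\|_{L^2}^2\le q\sum_j\|f_j\|_{L^2}^2$.

Write $X\prec B$ if $\|X\|_{L^p}\le\Xi B$ whenever $p$ is a fixed power of $\log n$. This relation is preserved under products and under maxima over $n^C$ indices. It implies $|X|\le\Xi B$ outside an event of probability $e^{-\log^2n}$. By (a), for the norm of a polynomial it suffices to check $p=2$.

Put $b_l^t=F^*\eta_t(z_l)$. Then $z_l^t=F\varphi_l^t$, where

$$\varphi_l^0=D_lx,\qquad \varphi_{lj}^t=\frac1{\sqrt{L-1}}\sum_{l'\ne l}d_{lj}\bar d_{l'j}\,b_{l'j}^t. \tag{5.1}$$

Two symmetries follow from (4.1) by induction.

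- Multiplying $D_l$ by a constant phase multiplies every $z_l^t$ and $b_l^t$ by that phase.
- Multiplying $D_l$ by a character shifts every $z_l^t$ cyclically.

In both cases the other blocks are unchanged. In particular, $z^t_{lk}$ and $b^t_{lj}$ have mean zero, and the law of $z_{lk}=(z^t_{lk})_t$ does not depend on $k$.

We claim that

$$\|f\|_\infty\prec1,\qquad \|\partial f\|\prec1\qquad\text{for }f\in\{z_l^t,\ b_l^t,\ \varphi_l^t\}. \tag{5.2}$$

The chain rule bounds the Jacobian of a monomial in the earlier vectors by products of their sup norms and one Jacobian norm. The Fourier transform preserves Jacobian norms. Differentiating the masks in (5.1) adds a diagonal matrix controlled by the sup norms of the $b^t_{l'}$. By (b), the sup norms of $b_l^t$ and $z_l^t$ are controlled by their Jacobians.

Each of these operations, including the use of (a), costs a fixed factor $\Xi$. By the weight condition, induction bounds the norms at step $t$ by $\Xi_0^{\omega_t}$ for one fixed $\Xi_0$. This proves (5.2).

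Fix $l$ and drop it from the notation. Let $\Phi$ be a polynomial as in Lemma 1, or a smooth function of $(s,z^\Sigma)$ with derivatives of polynomial growth. Write $\Phi_a=\partial\Phi/\partial z^a$ and $\Phi_{\bar a}=\partial\Phi/\partial\bar z^a$. Define

$$\hat\Phi(r)=n^{-1/2}(F^*\Phi(z))_r.$$

By the second symmetry, $\hat\Phi(r)$ has mean zero for $r\ne0$. So (b) and (5.2) give

$$\hat\Phi(r)-\mathbf 1_{\{r=0\}}\,\mathbb E\Phi(z_k)\prec n^{-1/2}. \tag{5.3}$$

By the first symmetry, $\mathbb E\Phi(z_k)=0$ whenever $\Phi$ has nonzero charge.

### 5.2 The response to one site

Define the matrix $N(\Phi)$ by

$$\bar F_{kj}\,\partial_j\Phi(z_k)=\frac1n\sum_a\Phi_a(z_k)\,\partial_j\varphi_j^a+N(\Phi)_{kj}. \tag{5.4}$$

The chain rule gives

$$N(\Phi)=\sum_a\Big(\operatorname{diag}(\Phi_a(z))\,N(z^a)+\operatorname{diag}(\Phi_{\bar a}(z))\,N(\bar z^a)\Big). \tag{5.5}$$

Since $z^a=F\varphi^a$, the character identities give

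$$N(z^a)_{kj}=n^{-1/2}\sum_{r\ne0}F_{kr}\,\partial_j\varphi^a_{r+j},\qquad \overline{N(\bar z^a)_{kj}}=n^{-1/2}\sum_rF_{kr}\,\partial_j\varphi^a_{r-j}. \tag{5.6}$$

We will prove, together with Lemma 1, that

$$\|N(\Phi)\|_{S_4}\prec n^{-1/4}. \tag{5.7}$$

The following estimate drives the induction.

**Lemma 4.** *Let $\varphi$ be a polynomial vector of degree at most $(\log\log n)^C$. Assume $\mathbb E_i\varphi_i=0$ for all $i$, and $\sum_i\mathbb E|\partial_j\varphi_i|^2\prec1$ for all $j$. Fix a sign. Let $a_{rj}=\partial_j\varphi_{r\pm j}$ if $r\pm j\ne j$, and $a_{rj}=0$ otherwise. Then*

$$\mathbb E\|a\|_{S_4}^4\prec n+\sum_r\Big(\sum_j\mathbb E|a_{rj}|^2\Big)^2.$$

*Proof.* We have $\|a\|_{S_4}^4=\sum_{j,j'}|\sum_rX_r|^2$ with $X_r=\bar a_{rj}a_{rj'}$. Put $i=r\pm j$ and split $X_r=(I-\mathbb E_i)X_r+\mathbb E_iX_r$.

For fixed $j$, different $r$ give different sites $i$. So (a) and (c) show that

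$$\Big\|\sum_r(I-\mathbb E_i)X_r\Big\|_{L^2}^2\prec\sum_r\mathbb E|a_{rj}|^2\,\mathbb E|a_{rj'}|^2.$$

Summing over $j,j'$ gives the second term of the claim.

Since $\mathbb E_ia_{rj}=0$, we have $\mathbb E_iX_r=\mathbb E_i[\bar a_{rj}(I-\mathbb E_i)a_{rj'}]$. By (a) and Cauchy–Schwarz,

$$\Big\|\sum_r\mathbb E_iX_r\Big\|_{L^2}^2\prec\sum_r\|(I-\mathbb E_{r\pm j})a_{rj'}\|_{L^2}^2.$$

By (c), the sum of the right side over $j$ is $\prec\sum_r\mathbb E|a_{rj'}|^2\prec1$. Summing over $j'$ gives the term $n$. ∎

*Proof of Lemma 1 and (5.7).* Put $b_j^{t\circ}=\mathbb E_jb_j^t$, and define $\varphi^{t\circ}$ by (5.1) with $b^{t\circ}$ in place of $b^t$. Set $\varphi^{0\circ}=\varphi^0$.

Fix a constant $D$ that exceeds the degree of $\Phi$ and twice the degrees of the $\eta_t$. Let $\delta_t$ be the maximum of $n^{-1/4}$ and the following quantities, over all blocks and all $a\le t$:

- the $L^2$ norms of $\|N(z^a)\|_{S_4}$ and $\|N(\bar z^a)\|_{S_4}$;
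- the $L^2$ norm of $n^{-1/2}\|b^a-b^{a\circ}\|$, for $a\geq 1$;
- the errors $|\mathbb E\Theta(z_k)-\mathbb E\Theta(Z)|$ for monomials $\Theta$ of degree at most $D$ in $z^0,\dots,z^t$ and their conjugates.

Put $\delta_{-1}=n^{-1/4}$. We show that $\delta_t\le\Xi\delta_{t-1}$ with $\Xi$ independent of $t$. As $T\le(\log\log n)^C$, this gives $\delta_T\le\Xi n^{-1/4}$. Lemma 1 and (5.7) then follow from (5.2), (5.3) and (5.5).

Write $\delta=\delta_{t-1}$, $\eta=\eta_t$ and $b=b^t$. For $t=0$, Step 1 is omitted.

**Step 1: the vector $b$.** By (5.4),

$$\partial_jb_{r+j}=\sqrt n\,(F^*N(\eta))_{rj}+\sum_a\widehat{\eta_a}(r)\,\partial_j\varphi_j^a. \tag{5.8}$$

The same formula holds for $\partial_j\bar b_{r-j}$, with $\bar\eta$ and $-r$ in place of $\eta$ and $r$ on the right side.

All the Fourier coefficients that occur are $\prec n^{-1/2}$ by (5.3), except for $\widehat{\eta_a}(0)$. Here we use that $(\bar\eta)_a$ has charge $-2$. The exceptional coefficient is $\prec\delta$, because $\mathbb E\eta_a(Z)=0$.

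For every matrix $N$ we have $\sum_r\big((F^*NN^*F)_{rr}\big)^2\le\|N\|_{S_4}^4$. Hence, for either sign,

$$\sum_r\Big(\frac1n\sum_j\mathbb E|\partial_jb_{r\pm j}|^2\Big)^2\prec\delta^4. \tag{5.9}$$

The term with $r=0$ and the plus sign, combined with the Poincaré inequality at each site, yields $\|b-b^\circ\|\prec\delta\sqrt n$.

**Step 2: the matrices $N$.** The expressions in (5.6) are linear in $\varphi$. Their $S_2$ norms are at most $n^{-1/2}\|\partial\varphi\|_{S_2}$. By Step 1 and (c), replacing $\varphi^t$ by $\varphi^{t\circ}$ therefore causes an error $\prec\delta$.

The vector $\varphi^{t\circ}$ satisfies the assumptions of Lemma 4. For $i\ne j$ we have $\|\partial_j\varphi^{t\circ}_i\|_{L^2}\le\sum_{l'}\|\partial_jb_{l'i}\|_{L^2}$. For $t=0$ these derivatives vanish. Lemma 4 and (5.9) bound the contribution of these entries to the $S_4$ norms by $\Xi\delta$.

The remaining entries $\partial_j\varphi_j^{t\circ}$ occur only in $N(\bar z^t)$, at $r=2j$. There is one in each column and at most two in each row, so they contribute $\prec n^{-1/4}$.

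**Step 3: the moments.** We have $-i\,\partial\varphi_j^{a\circ}/\partial\theta_{lj}=\varphi_j^{a\circ}$. For a monomial $\Theta$, integrate by parts in $\theta_{lj}$ and use (5.4). This gives

$$\begin{aligned}
\mathbb E\,\bar z_k^a\Theta(z_k)&=\frac1n\mathbb E\langle\varphi^a,F^*\Theta(z)\rangle\\
&=\frac1n\sum_j\mathbb E\Big[\overline{\varphi_j^{a\circ}}\,\Big(-i\frac{\partial}{\partial\theta_{lj}}\Big)(F^*\Theta(z))_j\Big]+O(\Xi\delta)\\
&=\sum_{a'}\mathbb E\Big[\widehat{\Theta_{a'}}(0)\,\frac1n\langle\varphi^{a\circ},\varphi^{a'\circ}\rangle\Big]+O(\Xi\delta).
\end{aligned}$$

By (5.3), we may replace $\widehat{\Theta_{a'}}(0)$ by $\mathbb E\Theta_{a'}(z_k)$.

The summands of $\varphi_j^{a\circ}$ with different $l'$ in (5.1) are orthogonal to each other and to $\varphi_j^0$. For $a,a'\ge1$, Parseval's identity and the induction hypothesis thus give

$$\frac1n\mathbb E\langle\varphi^{a\circ},\varphi^{a'\circ}\rangle=\mathbb E\,\overline{\eta_a(Z)}\,\eta_{a'}(Z)+O(\Xi\delta).$$

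If $a$ or $a'$ is zero, the left side is exactly $\mathbb E\bar Z^aZ^{a'}$. In all cases,

$$\mathbb E\,\bar z_k^a\Theta(z_k)=\sum_{a'}\mathbb E[\bar Z^aZ^{a'}]\,\mathbb E\Theta_{a'}(z_k)+O(\Xi\delta).$$

This is the recursion satisfied by Gaussian moments. Nonconstant monomials without a conjugate factor have mean zero by symmetry. Induction on the degree, at most $D$ times, completes the step. ∎

### 5.3 Proof of Lemma 2

Expand $\eta$ in Wick monomials, that is, in complex Hermite polynomials. By equivariance and (4.4), all of them have degree at least three.

Substitute formally $z=\sum_{t\ge1}Z^t$, with the $Z^t$ independent, and expand multilinearly into Wick monomials in $Z^0,Z^1,\dots$ Give $Z^0$ grade one and $Z^t$ grade $t$. Let $\eta_t$ be the part of grade $t$, and put $v_t=\mathbb E|Z^t|^2=\mathbb E|\eta_t|^2$.

The polynomial $\eta_t$ involves only earlier variables, so this is a valid recursive definition. The $\eta_t$ are mutually orthogonal, and their derivatives have mean zero. The weights $\omega_t=2t-1$ for $t\ge1$ satisfy the weight condition.

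Let $c_{ij}$ be the squared norm of the part of $\eta$ of Wick degree $i$ in $(s,\bar s)$ and $j$ in $(z,\bar z)$. Put $R(y,V)=\sum c_{ij}y^iV^j$. The series $V(y)=\sum_tv_ty^t$ satisfies $V=R(y,V)$, and

$$R(1,1)=1,\qquad \partial_VR(1,1)=\mathcal E(\eta)<1.$$

Induction on the partial sums gives $V(1)\le1$. By convexity, $R(1,u)>u$ for $0\le u<1$, so $V(1)=1$.

There are also $u>1$ and $y>1$ with $R(y,u)\le u$. The same induction gives $V(y)\le u$. Hence $v_t$ decays geometrically.

It follows that $\sum_{t\ge1}Z^t$ is a standard Gaussian and that $\eta(Z^0,\sum_{t\ge1}Z^t)=\sum_{t\ge1}\eta_t$ in $L^2$. Truncating at $K$ gives both error bounds. The remaining size conditions hold because $v_t\le1$ and $\eta$ has fixed degree. ∎

## 6 Proof of Lemma 3

In this section $\partial_j$ denotes the gradient in all $L$ angles of site $j$, and a dot denotes contraction over these angles. We write $z$ for $z^\Sigma$. The index $a$ ranges over $\{s,z\}$, with $s=F\varphi^s$ and $z=F\varphi^z$ in each block.

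### 6.1 Slowly varying test vectors

Let $v=v(\theta)$ be a smooth function with values in $x^\perp$. Assume that $\|v\|$ and $\|\nabla v\|$ are at most $\exp((\log n)^{3/2})$, where $\|\nabla v\|$ is the Hilbert–Schmidt norm. Put

$$\|v\|_H^2=\mathbb E\|v\|^2+\mathbb E\|\nabla v\|^2.$$

An *admissible error* is a quantity bounded by

$$o(1)\,\mathbb E\|v\|^2+\Xi n^{-1/4}\|v\|_H^2+n^{-D}$$

for every fixed $D$ and all large $n$. All vectors of the scheme and their derivatives are bounded deterministically by $\exp(\log n\,(\log\log n)^C)$. Events of probability $e^{-\log^2n}$ therefore contribute admissible errors, and we may use all $\prec$ estimates pointwise.

Define

$$(P_lv)_j=\bar d_{lj}\,\mathbb E_j[d_{lj}v_j].$$

The $P_l$ are orthogonal projections in $L^2$ with mutually orthogonal ranges. Hence

$$\sum_l\mathbb E\|v-P_lv\|^2\ge(L-1)\,\mathbb E\|v\|^2. \tag{6.1}$$

Fix $l$, and put $\varphi=D_l(v-P_lv)$ and $\zeta=F\varphi$. The next lemma says that $\zeta$ acts like a Gaussian vector that is uncorrelated with $s$.

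**Lemma 5.** *Up to an admissible error,*

$$\mathbb E\sum_k\Big(\Phi(s_k,z_k)|\zeta_k|^2+\operatorname{Re}\big(\Psi(s_k,z_k)\bar\zeta_k^2\big)\Big)\le M\,\mathbb E\|\varphi\|^2.$$

*Proof.* We have $\mathbb E_j\varphi_j=0$. Solving the Poisson equation at site $j$ gives

$$\varphi_j=-\partial_j\cdot\psi_j,\qquad \psi_j=\partial_j(-\Delta_j)^{-1}\varphi_j,$$

where $\Delta_j$ is the Laplacian in the angles of that site. The map $\varphi_j\mapsto\psi_j$ is a Fourier multiplier of modulus at most one, with an integrable kernel. Thus $\|\psi\|_H\le C\|v\|_H$, and $\psi$ inherits the deterministic bounds on $v$ up to powers of $n$.

Parseval's identity also gives, for smooth $g_j$,

$$\mathbb E\Big|\sum_j\partial_j\cdot g_j\Big|^2\le\sum_j\mathbb E|\nabla g_j|^2. \tag{6.2}$$

**Overlaps.** Put

$$\alpha_a=n^{-1/2}\langle\varphi^a,\varphi\rangle,\qquad \bar\alpha'_a=n^{-1/2}\sum_j\bar\psi_j\cdot\partial_j\varphi_j^a.$$

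Their difference is $\bar\alpha'_a-\bar\alpha_a=n^{-1/2}\sum_j\partial_j\cdot(\bar\psi_j\varphi_j^a)$.

Since $v\perp x$, we have $\alpha_s=-n^{-1/2}\langle x,P_lv\rangle$. This is also a divergence, because $(P_lv)_j=i\,\partial(P_lv)_j/\partial\theta_{lj}$.

By (5.2) and (6.2), the three quantities $\alpha_s$, $\alpha'_s$ and $\alpha'_z-\alpha_z$ have $L^2$ norm at most $\Xi n^{-1/2}\|v\|_H$, up to a term smaller than every power of $n$. We may therefore drop the first two and identify $\alpha'_z$ with $\alpha_z$.

**The Hermitian term.** By (5.3), $F^*\operatorname{diag}(\Phi)F=(\mathbb E\Phi(s_k,z_k))I+C$ with $\max_{j,j'}|C_{jj'}|\prec n^{-1/2}$. By the convergence of moments proved in Section 5, $\mathbb E\Phi(s_k,z_k)$ tends to the Gaussian expectation $\mathbb E\Phi$.

Integration by parts at site $j$ gives

$$\mathbb E\langle\varphi,C\varphi\rangle=\underbrace{\mathbb E\sum_{j,j'}\bar\psi_j\cdot(\partial_jC_{jj'})\,\varphi_{j'}}_{T_1}+\underbrace{\mathbb E\sum_{j,j'}C_{jj'}\,\bar\psi_j\cdot\partial_j\varphi_{j'}}_{T_2}.$$

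In $T_2$, integrate by parts again, now at site $j'$. This yields

$$|T_2|\le\mathbb E\Big[\max_{j,j'}|C_{jj'}|\,\|\nabla\psi\|^2+\max_j\Big(\sum_{j'}|\partial_{j'}C_{jj'}|^2\Big)^{1/2}\|\psi\|\,\|\nabla\psi\|\Big].$$

Here $\partial_{j'}C_{jj'}=\sum_k\bar F_{kj}F_{kj'}\,\partial_{j'}\Phi(s_k,z_k)$. Apply the conjugate of (5.4), and then (5.7). We obtain

$$\Big(\sum_{j'}|\partial_{j'}C_{jj'}|^2\Big)^{1/2}\prec n^{-1/4}+\sum_a|\widehat{\Phi_{\bar a}}(j)|\prec n^{-1/4},$$

because $\Phi_{\bar a}$ has charge one. So $T_2$ is an admissible error.

Next, $T_1=\mathbb E\sum_{k,j}\bar\psi_j\cdot\bar F_{kj}\,\partial_j\Phi(s_k,z_k)\,\zeta_k$. By (5.4), (5.7) and the overlap estimates, up to an admissible error,

$$T_1=\mathbb E\Big[\bar\alpha_z\,n^{-1/2}\sum_k\Phi_z(s_k,z_k)\,\zeta_k\Big].$$

Put $G=\Phi_{\bar z}=\overline{\Phi_z}$. One more integration by parts gives

$$\bar T_1=n^{-1/2}\,\mathbb E\sum_j\bar\psi_j\cdot\partial_j\big(\alpha_z\,(F^*G)_j\big).$$

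The terms in which the derivative falls on $\alpha_z$ are admissible. Indeed, $\|F^*G\|_\infty\prec1$ by (5.3), and $|\nabla\alpha_z|\le\Xi(\|\varphi\|+\|\nabla\varphi\|)$ by (5.2). For the other terms, (5.4) and (5.7) give $\sum_a\mathbb E[\alpha_z\bar\alpha'_a\widehat{G_a}(0)]$ up to an admissible error. Therefore, up to such an error,

$$T_1=\mathbb E[\partial_z\partial_{\bar z}\Phi]\ \mathbb E|\alpha_z|^2=\mathbb E\big[\Phi\,(|z|^2-1)\big]\ \mathbb E|\alpha_z|^2.$$

By (5.3) and Lemma 2, $\|\varphi^z\|^2\le(1+o(1))n$ outside the exceptional event. So $|\alpha_z|^2\le(1+o(1))\|\varphi\|^2$ there. The Hermitian term is thus at most $M\,\mathbb E\|\varphi\|^2$, up to an admissible error.

**The term with $\Psi$.** This term equals $\operatorname{Re}\mathbb E\sum_{j,j'}\bar\varphi_j\,\hat\Psi(j+j')\,\bar\varphi_{j'}$. The function $\Psi$ has charge two, so all coefficients $\hat\Psi(r)$ are $\prec n^{-1/2}$.

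We integrate by parts exactly as above. The analogue of $T_2$ is admissible, because $\Psi_s$ has charge one. Since $\Psi$ depends only on $s$, the analogue of $T_1$ involves only the overlap $\alpha'_s$. It is therefore admissible as well. ∎

Write $q^*$ for the inverse form. For all $w,\zeta\in\mathbb C$, completing the square gives

$$q(w)\ge\frac2M\operatorname{Re}(\bar\zeta w)-\frac1{M^2}\,q^*(\zeta).$$

Apply this with $w=(U_lv)_k$ and $\zeta=\zeta_k$. Since $P_l$ is an orthogonal projection, $\mathbb E\langle\zeta,U_lv\rangle=\mathbb E\|\varphi\|^2$. Lemma 5 and (6.1) now show that, up to an admissible error,

$$\mathbb E\sum_{l,k}q\big((U_lv)_k\big)\ge\frac{L-1}M\,\mathbb E\|v\|^2. \tag{6.3}$$

### 6.2 From test vectors to the smallest eigenvalue

Let $H(\theta)$ be the real symmetric operator on $x^\perp\cong\mathbb R^{2n-2}$ whose quadratic form is $\sum_{l,k}q((U_lv)_k)$. It is positive and uniformly bounded. We claim that

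$$\Big\|\sum_{p,j}\Big(\frac{\partial H}{\partial\theta_{pj}}\Big)^2\Big\|\prec1. \tag{6.4}$$

Derivatives of the $U_l$ insert a coordinate projection next to a bounded operator. Their total contribution to (6.4) is bounded by a constant. Derivatives of the coefficients contribute at most $C\max_{l,k}|\nabla q_{s_{lk},z_{lk}}|^2$, which is $\prec1$ by (5.2). This proves (6.4).

Let $\beta=\varepsilon^{-1}\log n$ and $V=e^{-\beta H}$. Computing the derivatives of $V$ in an eigenbasis of $H$ gives

$$\sum_{p,j}\Big\|\frac{\partial V}{\partial\theta_{pj}}\Big\|_{S_2}^2\le\beta^2\sum_{p,j}\Big\|\frac{\partial H}{\partial\theta_{pj}}V\Big\|_{S_2}^2.$$

By (6.4), the right side is at most $\Xi\operatorname{Tr}V^2$ outside the exceptional event.

Apply (6.3) to the images under $V$ of a fixed real orthonormal basis of $x^\perp$, and sum. With $\lambda=(L-1)/M-\varepsilon$, we obtain for every fixed $D$ and large $n$ that

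$$\mathbb E\operatorname{Tr}\big((H-\lambda)e^{-2\beta(H-\lambda)}\big)\ge-n^{-D}.$$

Here we multiplied by $e^{2\beta\lambda}$, which is at most a fixed power of $n$.

The eigenvalues of $H$ above $\lambda$ contribute at most $Cn$ to this trace. An eigenvalue below $\lambda-\varepsilon$ contributes at most $-\varepsilon n^2$. Therefore

$$\mathbb P\Big(\lambda_{\min}(H)\le\frac{L-1}M-2\varepsilon\Big)\le\frac C{\varepsilon n}.$$

Since $\varepsilon$ is arbitrary, Lemma 3 follows. ∎
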